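# On the rank of the $\mathcal Y$-cluster webs of type $A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirio proved that the web attached to the $Y$-system of type $A_n$ has rank 'As Maximal as Possible', determined its virtual and polylogarithmic ranks, and showed that it is not linearizable. We give a short and self-contained proof of this theorem. All the virtual ranks are read from one triangular matrix, the abelian relations come from telescoping, and non-linearizability comes from a plane section containing four pencils of lines and a pencil of conics. The proof uses no induction on $n$, no cluster theory and no computer calculation.

## 1. Introduction

Throughout, we work in the complex analytic category, $n\geq 2$ is fixed, and
$$N=n+3,\qquad d=n(n+3)/2 .$$

### 1.1. The main objects

**1.1.1. Webs and their ranks.** Let $\mathcal W$ be a germ of $d$-web at a point $m$, defined by submersions $u_1,\dots,u_d$ whose differentials $\ell_i=du_i(m)$ are pairwise non-proportional. An **abelian relation** (AR) is a tuple of holomorphic germs $(F_i)$, each taken modulo constants, such that $\sum_i F_i(u_i)$ is constant. It is **complete** if no $F_i$ is constant. The ARs form a vector space $\mathcal A(\mathcal W)$, whose dimension is the **rank** $\mathrm{rk}(\mathcal W)$. The **virtual ranks** are
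$$\rho^\sigma=d-\dim\big\langle \ell_1^\sigma,\dots,\ell_d^\sigma\big\rangle\quad(\sigma\ge1),\qquad \rho=\sum_{\sigma\geq1}\rho^\sigma .$$

Filter the ARs by their order of vanishing at $m$. The leading terms of an AR of order $\sigma$ give a linear relation between the $\ell_i^\sigma$, so $\mathrm{rk}\le\rho$. The web is **AMP** if $\mathrm{rk}=\rho>0$. For a global web, these numbers are taken at a generic point. The web is **linearizable** if, near some regular point, a biholomorphism sends all its leaves into hyperplanes.

**1.1.2. The web $\mathcal{YW}_{A_n}$.** The $Y$-system of type $A_n$ is the recurrence
$$Y_k(t-1)\,Y_k(t+1)=\big(1+Y_{k-1}(t)\big)\big(1+Y_{k+1}(t)\big),\qquad Y_0=Y_{n+1}=0, \tag{1}$$
in the unknowns $Y_k(t)$ with $1\le k\le n$ and $k+t$ odd. These are subtraction-free rational functions of the $n$ **initial variables** $Y_k(0)$ ($k$ odd) and $Y_k(1)$ ($k$ even). They are the first integrals of the **$\mathcal Y$-cluster web** $\mathcal{YW}_{A_n}$.

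**1.1.3. Polylogarithmic ARs.** An AR has **weight** $w$ if its component along each first integral $Y$ is a linear combination of $w$-fold iterated integrals, based at $m$, of $d\log Y$ and $d\log(1+Y)$. With $u=Y/(1+Y)$, one may equally use $d\log u$ and $d\log(1-u)$. The space of these ARs has dimension $\mathrm{polrk}^w$, and the ARs of weight 1 are called **logarithmic**.

We use the classical fact that the iterated integrals, from a fixed base point, of the distinct words in $du/u$ and $du/(1-u)$ are linearly independent over $\mathbf C$ [Ch]. It shows that ARs of distinct weights are in direct sum. Hence
$$\sum_{w\geq 1}\mathrm{polrk}^w\ \le\ \mathrm{rk}\ \le\ \rho . \tag{2}$$

Let $L(u)=\mathrm{Li}_2(u)+\frac12\log u\,\log(1-u)$ be Rogers' dilogarithm, with $L(0)=0$ and $L(1)=\pi^2/6$. Abel's five-term identity is, for $0<x,y<1$,
$$L(x)+L(y)+L(1-xy)+L\Big(\frac{1-x}{1-xy}\Big)+L\Big(\frac{1-y}{1-xy}\Big)=\frac{\pi^2}{2}. \tag{Ab}$$
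Its limiting case $y=0$ is Euler's identity $L(x)+L(1-x)=\pi^2/6$. As in [So], an identity is **accessible** from (Ab) if it is an integer combination of instances of (Ab), this limiting case included.

### 1.2. The main result

We prove the theorem of [Pi] on the $\mathcal Y$-cluster webs of type $A$, in the six-part form given in the section *Cluster webs of type A* of that memoir.

**Theorem 1.1 (Pirio).** *For every $n\ge2$:*

1. *$\mathcal{YW}_{A_n}$ is a $d$-web in $n$ variables;*
2. *$(\rho^1,\rho^2,\rho^3)=\big(n(n+1)/2,\ n,\ 1\big)$, and $\rho^\sigma=0$ for $\sigma\ge4$;*
3. *$(\mathrm{polrk}^1,\mathrm{polrk}^2)=(d,1)$, and $\mathrm{polrk}^w=0$ for $w\geq3$;*
4. *the web is AMP, and its space of ARs is the direct sum of the logarithmic ones and of the line spanned by the identity*
$$\sum_{Y}L\Big(\frac{Y}{1+Y}\Big)=\frac{n(n+1)}2\cdot\frac{\pi^2}{6}, \tag{$\mathsf R_{A_n}$}$$
*where $Y$ runs over the $d$ first integrals and the initial variables are positive;*
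5. *the AR $(\mathsf R_{A_n})$ is complete and accessible from* (Ab)*;*
6. *the web is not linearizable, hence not algebraizable.*

### 1.3. Relations with other works

The only earlier proof we know is that of [Pi]. It obtains $\rho^\sigma=0$ for $\sigma\geq4$ from Pereira's results [Pe] on the web of all cross-ratios. It bounds $\rho^2$ and $\rho^3$ by an induction on $n$ through exact sequences attached to several auxiliary subwebs. It counts the logarithmic ARs with the $F$-polynomials of [FZ], and quotes [So] for accessibility. Non-linearizability is reduced by induction to calculations with projective connections in ranks 2 and 3, which are not reproduced there.

We keep the strategy of squeezing (2), which is that of [Pe] and [Pi], and the idea from [Pi] of restricting the web to leaves. The following ingredients are also known, and we reprove them.

- The solution of (1) by cross-ratios is due to Gliozzi and Tateo [GT]; see also [FS], [Vo].
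- Relation (7) below is Brown's [Br]. Soudères [So] combined it with the symmetry of crossings to prove $(\mathsf R_{A_n})$.
- Derivations of $(\mathsf R_{A_n})$ from (Ab) appear in [GT] and [So].
- Lemma 5.1 is the classical argument for the uniqueness of the linearization of a planar 4-web [PP, §6.1].

The main new step is Lemma 3.1, which replaces both the inductions and the appeal to [Pe]. It is modelled on shellings of polytopes (see §6). The closed telescoping sum of §4.3 and the plane section of §5 shorten the proofs of the last two assertions.

### 1.4. Organization of this text

In §2 we write the web in terms of cross-ratios. Section 3 proves assertion 1 and bounds the virtual ranks. Section 4 constructs the ARs and proves assertions 2 to 5. Section 5 proves assertion 6.

## 2. The web $\mathcal{YW}_{A_n}$ on $\mathcal M_{0,n+3}$

Let $M=\mathcal M_{0,N}$ be the space of $N$-tuples $(z_i)_{i\in\mathbf Z/N\mathbf Z}$ of distinct points of $\mathbf P^1$ modulo homographies, and set $z_{ij}=z_i-z_j$. The $d$ **diagonals** of the $N$-gon are indexed by
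$$D=\big\{(i,j)\ \big|\ 1\le i,\ \ i+2\le j\le N,\ \ (i,j)\ne(1,N)\big\}.$$
To a diagonal we attach the cross-ratio $u_{ij}=u_{ji}:M\to\mathbf C\setminus\{0,1\}$ given by
$$u_{ij}=\frac{z_{i,j+1}\,z_{i+1,j}}{z_{ij}\,z_{i+1,j+1}},\qquad\text{so that}\qquad 1-u_{ij}=\frac{z_{i,i+1}\,z_{j,j+1}}{z_{ij}\,z_{i+1,j+1}} . \tag{3}$$
With the normalization $(z_1,z_2,z_3)=(0,\infty,1)$, one has
$$u_{1j}=z_{j+1}/z_j\qquad(3\le j\le N-1). \tag{4}$$
These $n$ functions are therefore global coordinates on $M$.

**Lemma 2.1.** *There is a birational map $M\dashrightarrow\mathbf C^n$ under which the $Y_k(t)$ become the functions $u_c/(1-u_c)$, $c\in D$.*

*Proof.* For integers $i,j$ with $1\le j-i\le N-1$, set
$$Y_{ij}=\frac{z_{i,j+1}\,z_{i+1,j}}{z_{i,i+1}\,z_{j,j+1}},\qquad\text{so that}\qquad 1+Y_{ij}=\frac{z_{ij}\,z_{i+1,j+1}}{z_{i,i+1}\,z_{j,j+1}} .$$
Then $Y_{ij}=0$ if $j-i\in\{1,N-1\}$, and $Y_{ij}=u_{ij}/(1-u_{ij})$ otherwise. In the latter case, substitution gives
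$$Y_{ij}\,Y_{i+1,j+1}=(1+Y_{i+1,j})(1+Y_{i,j+1}).$$
Thus $Y_{j-i-1}(i+j):=Y_{ij}$ is a solution of (1). Its $n$ initial terms generate all the others, so by (4) they generate the function field of $M$. Since $\dim M=n$, they form a birational coordinate system. $\square$

From now on, $\mathcal{YW}_{A_n}$ is the web $\mathcal W(u_c\mid c\in D)$ on $M$.

If the initial variables are positive, then all the $u_c$ lie in $]0,1[$. By (4), the points $z_i$ are then real and cyclically ordered, so after a real homography we may assume $z_1<\dots<z_N$.

## 3. The virtual ranks of $\mathcal{YW}_{A_n}$

The function $u_{ij}$ involves only the points indexed by
$$Q_{ij}=\{i,i+1\}\sqcup\{j,j+1\}\subset\mathbf Z/N\mathbf Z,$$
which is a union of two disjoint sides of the $N$-gon. We order $D$ by increasing $j$, and for equal $j$ by increasing $i$. We select a subset $S_{ij}\subset Q_{ij}$ as follows.

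| Case | Diagonals $(i,j)$ | $S_{ij}$ | Number of diagonals |
|---|---|---|---|
| (a) | $i=1$ | $\{j+1\}$ | $n$ |
| (b) | $i\ge2,\ j\le N-1$ | $\{i+1,\ j+1\}$ | $n(n-1)/2$ |
| (c) | $i\le N-3,\ j=N$ | $\{1,\ i+1,\ N\}$ | $n-1$ |
| (d) | $(N-2,N)$ | $\{1,\ N-2,\ N-1,\ N\}$ | $1$ |

**Lemma 3.1.** *If $S_{ij}\subset Q_{kl}$ with $(k,l)\in D$, then $(k,l)\ge(i,j)$.*

*Proof.* (a) From $j+1\in Q_{kl}$ we get $l\ge j$, and $(1,j)$ is the first diagonal with second index $j$.

(b) The vertices $i+1$ and $j+1$ are not neighbours, so they lie on different sides of $Q_{kl}$. Hence $k\in\{i,i+1\}$ and $l\in\{j,j+1\}$.

(c) The vertex $i+1$ is a neighbour of neither $1$ nor $N$. So one side of $Q_{kl}$ contains $i+1$ and the other is $\{N,1\}$. Hence $l=N$ and $k\in\{i,i+1\}$.

(d) Here $Q_{kl}=S_{ij}$. Since $N\ge5$, the only neighbour of $1$ in this set is $N$. Hence $l=N$ and $k=N-2$. $\square$

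**Proposition 3.2.** *At every point $m\in M$, the $d$ forms $\ell_c=du_c(m)$ are nonzero and pairwise non-proportional, and*
$$\rho^1\le d-n,\qquad\rho^2\le n,\qquad\rho^3\le1,\qquad\rho^\sigma=0\quad(\sigma\ge4). \tag{5}$$

*Proof.* We pull everything back to the space of $N$-tuples of distinct points of $\mathbf C$. This space maps onto $M$ by a submersion, so the linear relations between the $\ell_c^\sigma$ are unchanged. A cross-ratio is a non-constant homography in each of its four arguments, hence
$$\ell_c=\sum_{v\in Q_c}\lambda_{c,v}\,dz_v\qquad\text{with all }\lambda_{c,v}\neq0. \tag{6}$$
By Lemma 3.1 the sets $Q_c$ are pairwise distinct, which gives the first claim.

Fix $\sigma\geq1$. For each $c$ with $|S_c|\le\sigma$, choose a monomial $\mu_c$ of degree $\sigma$ whose variables are exactly the $dz_v$ with $v\in S_c$. By (6), $\mu_c$ occurs in $\ell_{c'}^\sigma$ if and only if $S_c\subset Q_{c'}$. So it occurs in $\ell_c^\sigma$, and by Lemma 3.1 it occurs in no $\ell_{c'}^\sigma$ with $c'<c$.

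The powers $\ell_c^\sigma$ with $|S_c|\le\sigma$ thus have a triangular matrix of coefficients with nonzero diagonal, and they are linearly independent. Therefore
$$\rho^\sigma\le\#\{c\in D\ :\ |S_c|>\sigma\},$$
and (5) follows from the table. $\square$

Together with Lemma 2.1, this proves assertion 1 of the theorem.

## 4. The polylogarithmic ARs of $\mathcal{YW}_{A_n}$

### 4.1. The ARs of weight 1 and 2

Write $c\bowtie c'$ when the diagonals $c$ and $c'$ cross in the interior of the polygon. This relation is symmetric. The diagonals crossing $(i,j)$ are the $\{k,l\}$ with $i<k<j<l<i+N$. Telescoping first in $l$ and then in $k$, we get from (3)
$$\prod_{k=i+1}^{j-1}\ \prod_{l=j+1}^{i+N-1}u_{kl}=\prod_{k=i+1}^{j-1}\frac{z_{k,i}\;z_{k+1,j+1}}{z_{k+1,i}\;z_{k,j+1}}=\frac{z_{i+1,i}\;z_{j,j+1}}{z_{j,i}\;z_{i+1,j+1}}=1-u_{ij}.$$
In other words,
$$1-u_c=\prod_{c'\bowtie c}u_{c'}\qquad(c\in D). \tag{7}$$

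**Proposition 4.1.** *At every point $m\in M$, one has $\mathrm{polrk}^1\ge d$ and $\mathrm{polrk}^2\ge1$.*

*Proof.* Consider the germs vanishing at $m$
$$\alpha_c=\log\frac{u_c}{u_c(m)},\qquad\beta_c=\log\frac{1-u_c}{1-u_c(m)} .$$
By (7), we have $d$ logarithmic ARs
$$\beta_c-\sum_{c'\bowtie c}\alpha_{c'}=0\qquad(c\in D). \tag{8}$$
They are linearly independent, because each $\beta_c$ appears in only one of them.

Next, $\Lambda_c=\frac12\int_m(\alpha_c\,d\beta_c-\beta_c\,d\alpha_c)$ is a nonzero iterated integral of weight 2 in $u_c$. By (8) and the symmetry of $\bowtie$,
$$2\sum_c d\Lambda_c=\sum_{(c,c')\,:\ c\bowtie c'}\big(\alpha_c\,d\alpha_{c'}-\alpha_{c'}\,d\alpha_c\big)=0 .$$
So $(\Lambda_c)_{c\in D}$ is a nonzero AR of weight 2. $\square$

### 4.2. The web is AMP

Combining (2) with Propositions 3.2 and 4.1 gives
$$d+1\ \le\ \sum_w\mathrm{polrk}^w\ \le\ \mathrm{rk}\ \le\ \rho\ \le\ (d-n)+n+1 .$$
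All the inequalities used are therefore equalities. Since $d-n=n(n+1)/2$, assertions 2 and 3 follow. Moreover the web is AMP, and the relations (8) together with $(\Lambda_c)$ form a basis of its space of ARs.

Since $2\,dL(u)=\log u\;d\log(1-u)-\log(1-u)\,d\log u$, every branch of $L(u_c)$ differs from $\Lambda_c$ by a linear combination of $1,\alpha_c,\beta_c$. The identity $(\mathsf R_{A_n})$, proved just below, is therefore equal to $(\Lambda_c)$ modulo logarithmic ARs, and so is any analytic continuation of it. This gives assertion 4.

### 4.3. The dilogarithmic identity and its accessibility

**Proposition 4.2.** *The identity $(\mathsf R_{A_n})$ holds and is accessible from* (Ab).

*Proof.* Assume $z_1<\dots<z_N$. For $p<q<r<s$, set
$$[p,q,r,s]=L\Big(\frac{z_{pq}\,z_{rs}}{z_{pr}\,z_{qs}}\Big).$$
For five indices $p<q<r<s<v$, one has
$$[q,r,s,v]=[p,r,s,v]-[p,q,s,v]+[p,q,r,v]-[p,q,r,s]. \tag{9}$$
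Indeed, send the five points to $(0,xy,y,1,\infty)$ with $0<x,y<1$. Then (9) reads
$$L\Big(\frac{y(1-x)}{1-xy}\Big)=L(y)-L(xy)+L(x)-L\Big(\frac{x(1-y)}{1-xy}\Big),$$
which is (Ab) with Euler's identity applied to its last three terms.

For $(i,j)\in D$ with $i\ge2$ and $j\le N-1$, apply (9) to $1<i<i+1<j<j+1$:
$$[i,i+1,j,j+1]=\Big([1,i+1,j,j+1]-[1,i,j,j+1]\Big)+\Big([1,i,i+1,j+1]-[1,i,i+1,j]\Big).$$
Sum over all these pairs. The first bracket telescopes in $i$ and the second in $j$, so the right-hand sides add up to
$$\sum_{j=4}^{N-1}\Big([1,j-1,j,j+1]-[1,2,j,j+1]\Big)+\sum_{i=2}^{N-3}\Big([1,i,i+1,N]-[1,i,i+1,i+2]\Big).$$
The terms of the form $[1,k,k+1,k+2]$ with $3\le k\le N-3$ cancel, which leaves
$$-\sum_{j=3}^{N-1}[1,2,j,j+1]+\sum_{i=2}^{N-2}[1,i,i+1,N].$$
By (3), one has $[i,i+1,j,j+1]=L(1-u_{ij})$ for $j<N$, and $[1,i,i+1,N]=L(u_{iN})$. We have thus obtained
$$\sum_{(i,j)\in D,\ j<N}L(1-u_{ij})=\sum_{i=2}^{N-2}L(u_{iN}).$$
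Applying Euler's identity to each of the $n(n+1)/2$ terms on the left gives $(\mathsf R_{A_n})$. $\square$

Every component of this AR is the non-constant function $L$, so it is complete. This proves assertion 5.

## 5. Non-linearizability of $\mathcal{YW}_{A_n}$

**Lemma 5.1.** *Let $\psi$ be a germ of biholomorphism of $\mathbf C^2$ at $m$ which sends four distinct lines through $m$ into lines. If $\psi$ sends a smooth curve $\gamma$ through $m$ into a line, then $\det(\gamma',\gamma'')=0$ at $m$.*

*Proof.* Consider the binary cubic form $C(w)=\det\big(D\psi_m(w),\,D^2\psi_m(w,w)\big)$. For any curve $\gamma$ through $m$, the chain rule gives at this point
$$\det\big((\psi\circ\gamma)',(\psi\circ\gamma)''\big)=C(\gamma')+\det(D\psi_m)\,\det(\gamma',\gamma'').$$
The left-hand side vanishes if $\psi\circ\gamma$ lies in a line. The four given lines show that $C$ vanishes in four distinct directions. Hence $C=0$, and the lemma follows. $\square$

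**Proposition 5.2.** *The web $\mathcal{YW}_{A_n}$ is not linearizable.*

*Proof.* Suppose that $\varphi$ linearizes the web near some point. Moving this point slightly, we may assume that it is a point $m$ of $M$. Normalize $(z_1,z_2,z_3)=(0,\infty,1)$, and let $\Sigma$ be the germ of surface through $m$ along which only $x=z_{N-1}$ and $y=z_N$ vary.

By (4), $\Sigma$ is the transverse intersection of the leaves through $m$ of the $n-2$ functions $u_{1j}$, $3\le j\le N-3$. (For $n=2$, it is the whole germ of $M$.) Hence $\varphi(\Sigma)$ is a germ of affine plane, and $\psi=\varphi|_\Sigma$ sends into a line the trace of every leaf transverse to $\Sigma$.

Let $a\ne0$ be the constant value of $z_{N-2}$ on $\Sigma$. By (3), we have on $\Sigma$
$$u_{1,N-2}=\frac xa,\qquad u_{2,N}=1-y,\qquad u_{1,N-1}=\frac yx,\qquad u_{2,N-1}=\frac{1-x}{1-y},\qquad 1-u_{N-2,N}=\frac{y\,(a-x)}{x\,(a-y)} .$$
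The level curves through $m$ of the first four functions are lines, with directions $(0,1)$, $(1,0)$, $(x,y)$ and $(x-1,y-1)$. These directions are distinct because $0,1,x,y$ are distinct.

The level curve of the fifth function is the graph of
$$y=\frac{\lambda a\,x}{(\lambda-1)\,x+a},\qquad\text{where }\lambda=1-u_{N-2,N}(m)\notin\{0,1\}.$$
This is a non-affine homography, so its second derivative never vanishes. As $\psi$ sends all five curves into lines, this contradicts Lemma 5.1. $\square$

Algebraic webs are linear, so assertion 6 follows. The proof of Theorem 1.1 is complete.

## 6. Some remarks

**6.1.** The proof gives slightly more than the theorem. The ranks take the stated values at every point of $\mathcal M_{0,n+3}$, and in particular at every point with positive initial variables. Moreover, the relations (8) form an explicit basis of the logarithmic ARs for every $n$. The logarithms of the relations (1), used for this purpose in [Pi], give a basis only when $n$ is even.

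**6.2.** The following picture suggested §3 and §4.3, although the proofs do not rely on it. By Gale's evenness condition, the sets $Q_c$ are the facets of the four-dimensional cyclic polytope with $N$ vertices [Zi]. The sets $S_c$ play the role of the minimal new faces in a shelling, and the numbers $\rho^3,\rho^2,\rho^1$ are the first three partial sums of the $h$-vector $\big(1,\,n-1,\,\binom n2,\,n-1,\,1\big)$. The sum in §4.3 is Stokes' formula for the triangulation of this polytope from the vertex $1$. The view of the $Q_c$ as the tetrahedra of a 3-cycle is already in [GT].
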